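\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\hG}{\hat G}
\newcommand{\hphi}{\hat\phi}
\newcommand{\inv}{^{-1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\title{A global Torelli theorem for abelian covers of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
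\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

In this paper we prove a global Torelli theorem for abelian covers of smooth
projective varieties of dimension $n\ge2$. As in the work of Green
\cite{green} and Pardini \cite{period}, the base is arbitrary and the branch
locus has to be large. Here it is large because it has many components, and
the conclusion holds for every smooth cover, not only for the general one.

Global Torelli holds for a family of varieties if two members with isomorphic
polarized integral Hodge structures are isomorphic. It is known for curves,
abelian varieties, K3 surfaces, cubic threefolds and fourfolds, and a few
families closely related to these (see, for instance, \cite{shengxu}). For
varieties of general type even the local statement can fail (\cite{bc}). The
positive results which do not reduce to the classical cases are, to our
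knowledge, all infinitesimal or generic. They concern hypersurfaces
(\cite{donagi}, \cite{green}, \cite{voisin}), complete intersections
(\cite{konno}) and cyclic covers (\cite{ivinskis}). For abelian covers with
sufficiently ample building data, Pardini \cite{period} proved infinitesimal
Torelli. She also showed, under further assumptions on the base, that a
\emph{general} cover of a \emph{given} variety is determined by its Hodge
structure \emph{together with the group action}.

We remove all three restrictions for covers with many branch divisors. Fix a
finite abelian group $G$ and a bounded family of building data for $G$-covers,
with ample branch divisors. An \emph{$r$-fold product} is a smooth fibre
product $X=Y_1\times_Y\dots\times_YY_r$ of $r$ covers $Y_i\to Y$ obtained by
moving the branch divisors in their linear systems. It is a $G^r$-cover of $Y$.
Let $P(X)$ be the primitive part of $H^n(X,\Z)/{\rm torsion}$ with respect to
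the canonical class. We prove (see thm.~\ref{main}):

\begin{thm}\label{intro1}
Let $G$ be an abelian $p$-group. There is $r_0$ such that, for $r\ge r_0$, any
two $r$-fold products $X$, $X'$ for which $P(X)$ and $P(X')$ are isomorphic as
polarized Hodge structures are isomorphic.
\end{thm}

Nothing is assumed about the base, which may differ for $X$ and $X'$. The
theorem applies, for instance, to the simply connected complete intersections
$z_i^m=f_i(x_0,\dots,x_n)$, $i=1,\dots,r$, with $m$ a prime power
(cor.~\ref{ci}). For suitable $G$ the products have no other deformations, and
we obtain (see cor.~\ref{component}):

\begin{thm}\label{intro2}
For every $n\ge2$, the moduli space of smooth $n$-folds with ample canonical
class has connected components of arbitrarily large dimension, parametrizing
abelian covers of $\PP^n$, on which the period map for $n$-forms is injective
and infinitesimal Torelli holds at every point.
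\end{thm}

If the group action is part of the data, then $G$ may be any finite abelian
group. For $p$-groups we also show that every isometry compatible with the
action is induced, up to sign, by an isomorphism (thm.~\ref{equiv}). The
number $r_0$ is not effective, and the method says nothing about covers with a
fixed number of branch divisors.

Jacobi rings and symmetrizers only see the general member of a family, and we
do not use them. The algebraicity of Hodge loci \cite{cdk} and a compactness
argument, in the spirit of the study of symmetric varieties in \cite{ns}, turn
counterexamples for all $r$ into one isometry that persists when arbitrarily
many covers from a one-parameter family are added. We let these covers
collide, and read off the points of $X$ from the limit periods. (The use of
degenerations in Torelli problems goes back at least to \cite{friedman}.)
This recovers the products of boundedly many factors, and hence $X$; the idea
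of recovering a cover from its intermediate covers appears in \cite{pz} and
\cite{fnwz}, where these are K3 surfaces. Finally, congruences between
eigenspaces and Sylow's theorem recover the group action from the Hodge
structure.

Section 1 reviews abelian covers, section 2 contains the compactness argument,
and section 3 two lemmas on degenerations, which are applied in section 4. The
equivariant theorem is proved in section 5, and theorems \ref{intro1} and
\ref{intro2} in section 6.

\paragraph{Notation and conventions:}
We work over $\C$. For $X$ smooth and projective of dimension $n$, we write
$H^n(X)$ for integral cohomology modulo torsion, identify it with homology by
Poincar\'e duality, and set $\pair xy=\int_Xx\cup\bar y$. An \emph{isometry}
is an isomorphism of lattices preserving the cup product and the Hodge
decomposition. We write $e(\cdot)$ for the Euler characteristic and $G^*$ for
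the character group of $G$. Pull-backs of line bundles are not shown in the
notation. We often use Minkowski's lemma: an automorphism of finite order of a
lattice which is trivial modulo an integer $\ge3$ is trivial.

\section{Abelian covers and their fibre products}

In this section we fix the notation, referring to \cite{abelian} for the
theory of abelian covers, and prove two lemmas on fibre products.

Let $G$ be an abelian group of order $m>1$, generated by elements
$g_1,\dots,g_d$ of orders $m_j>1$. For $\chi\in G^*$ write
$\chi(g_j)=\exp(2\pi i\,a^j_\chi/m_j)$ with $0\le a^j_\chi<m_j$, and set
$\epsilon^j_{\chi,\phi}=[(a^j_\chi+a^j_\phi)/m_j]$. Let $Y$ be a smooth
projective variety of dimension $n\ge2$ with line bundles $M_j$, $L_\chi$ and
compatible isomorphisms
$L_\chi\otimes L_\phi\cong L_{\chi\phi}\otimes\bigotimes_j
M_j^{\epsilon^j_{\chi,\phi}}$. Sections $s_j\in H^0(Y,M_j)$, with divisors
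$D_j$, define a $G$-cover of $Y$ by the equations
$$z_\chi z_\phi=\Big(\prod_js_j^{\epsilon^j_{\chi,\phi}}\Big)z_{\chi\phi}.$$
The inertia group of $D_j$ is generated by $g_j$. We let $D_\chi$ be the sum
of the $D_j$ with $\chi(g_j)\ne1$; its equation is $s_\chi=z_\chi z_{\chi\inv}$.

\begin{assu}\label{assu}
The $M_j$ are ample, and any $n$ or fewer of the subgroups
$\langle g_j\rangle$ form a direct sum in $G$. The data $(Y,M_j,L_\chi)$ range
over the fibres of a fixed smooth projective family with line bundles, over a
base $B$ of finite type.
\end{assu}

The condition on the $g_j$ is necessary for the existence of smooth covers.
After stratifying $B$, we assume that $B$ is smooth and that the $h^0(M_j)$
are locally constant. The word ``bounded'' and the symbol $O(\cdot)$, when
they concern products, refer to constants depending only on this family.

An \emph{$r$-fold product} is a fibre product
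$f:X=Y_1\times_Y\dots\times_YY_r\to Y$ of $r$ such covers, whose $rd$ branch
divisors are smooth and distinct and cross normally. This is the condition for
$X$ to be smooth. The Galois group is $\Gamma=G_1\times\dots\times G_r$, with
$G_i=G$. For $I\subset\{1,\dots,r\}$ we denote by $q_I:X\to X_I$ the
projection onto the product of the $Y_i$, $i\in I$. For
$\chi=(\chi_i)\in\Gamma^*$ set $L_\chi=\bigotimes L_{\chi_i}$ and
$z_\chi=\prod z_{\chi_i}$. The $\chi$-eigenspace of $H^{n,0}(X)$ is
\begin{equation}\label{forms}
\{\eta/z_{\chi\inv}\ :\ \eta\in H^0(Y,K_Y\otimes L_{\chi\inv})\}.
\end{equation}
Since $X$ is also a product over $X_I$, the same description applies to $q_I$.
We let $H(X)\subset H^n(X)$ be the \emph{non-invariant lattice}, that is, the
kernel of $f_*$.

\begin{lem}\label{top}
Let $X$ be an $r$-fold product.

i) $\Gamma$ acts trivially on $H^b(X,\Q)$ for $b\ne n$. In particular $H(X)$
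is primitive for every invariant polarization.

ii) For $I\ne\emptyset$ the map $q_{I*}:H_n(X,\Z)\to H_n(X_I,\Z)$ is onto.
Hence $q_I^*$ identifies $H^n(X_I)$ with the invariants of
$\prod_{i\notin I}G_i$ in $H^n(X)$.

iii) If $r\ge2$, then $\Gamma$ acts trivially on $H_b(X,\Z)$ for $b\ne n$, and
the torsion of $H_n(X,\Z)$ has bounded exponent.
\end{lem}

\begin{proof}
For $\chi\ne1$, the $\chi$-eigenspace of $H^b(X,\C)$ is the cohomology, with
or without compact supports, of a local system on an affine open subset of $Y$.
This gives i), in any dimension.

Let $\tilde Z\to Z$ be a simple cyclic cover of $n$-folds, branched on a
smooth ample divisor $R$. Then $H_b(\tilde Z,\Z)\to H_b(Z,\Z)$ is bijective
for $b<n$ and onto for $b=n$ (cf.~\cite{cornalba}). Indeed, by Morse theory
$Z$ is obtained from a neighbourhood of $R$ by attaching cells of dimension
$\ge n$, and $\tilde Z$ by attaching their lifts; now use the five lemma.

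Fix $i_0\in I$. On $X_I$ the ramification divisors of $Y_{i_0}$ define line
bundles $N_j$ with $N_j^{m_j}=M_j$ and $\bigotimes N_j^{a^j_\chi}=L_\chi$. Let
$\tilde X\to X_I$ be the tower of simple cyclic covers obtained by extracting
an $m_j$-th root $\rho_{ij}$ of the $j$-th section defining $Y_i$, for all
$i\notin I$ and all $j$. Setting $z_\chi=\prod_j\rho_{ij}^{a^j_\chi}$ on $Y_i$
factors it as $\tilde X\to X\to X_I$. This proves ii).

Take $I=\{1\}$. By assumption \ref{assu}, $X$ is the quotient of $\tilde X$ by
a freely acting abelian group $K$ killed by $m$. By the spectral sequence of a
fibration over $BK$, the map
$X\simeq\tilde X\times_KEK\to Y_1\times BK$ is an isomorphism on homology and
cohomology in degrees $<n$. The elements of $G_i$, $i\ge2$, lift to $\tilde X$
over $Y_1$ and commute with $K$, so they act trivially in these degrees. By
symmetry so does $G_1$. Now iii) follows from Poincar\'e duality and the
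K\"unneth formula, as $H_n(X,\Z)$ and $H_{n-1}(X,\Z)$ have the same torsion.
\end{proof}

\begin{lem}\label{veryample}
There is $r_1$ such that, if $r\ge r_1$ and $N$ is a nef line bundle on $Y$,
then the sections of $K_X\otimes N$ in the nontrivial eigenspaces embed $X$.
\end{lem}

\begin{proof}
Let $\xi\subset X$ be a subscheme of length $2$. Choose $I$, with
$|I|\le2n+1$, such that $q_I$ embeds $\xi$ and the $Y_i$, $i\notin I$, are
\'etale over $f(\xi)$. Let $\chi=(\chi_i)_{i\notin I}$ with all $\chi_i\ne1$.
By (\ref{forms}), it suffices that $K_{X_I}\otimes L_\chi\otimes N$ be very
ample. Its direct image on $Y$ is a sum of bundles
$K_Y\otimes L_\chi\otimes N'$ with $N'$ nef. For $r$ large, $L_\chi$ is a nef
bundle times the $(n+2)$-th power of a very ample one. Then all the summands
are very ample, and this is enough.
\end{proof}

\section{Families of isometries}

The aim of this section is to reduce the Torelli problem to the study of
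isometries that move in large families. From now on, the source and target of
an isometry have at least $r_1$ factors. Objects attached to a second product
$X'\to Y'$ carry a prime.

\begin{defn}
An isometry $\psi:H(X)\to H(X')$, or $P(X)\to P(X')$, between $r$-fold
products is \emph{compatible} if $\psi G_i\psi\inv=G'_i$ for all $i$. It is
\emph{geometric} if $\psi=\pm\sigma_*$ for an isomorphism $\sigma:X\to X'$.
\end{defn}

By lemma \ref{veryample}, $\sigma$ and the sign are unique, and $\sigma$
conjugates $G_i$ to $G_i'$ if $\psi$ does. By lemma \ref{top}~ii), a
compatible $\psi$ restricts to isometries $\psi_I:H(X_I)\to H(X'_I)$.

We recall theorem 1.1 of \cite{cdk}: for a polarized integral variation of
Hodge structure of weight $0$ on a smooth variety $S$, the integral classes of
type $(0,0)$ and of bounded square form an algebraic variety, finite over $S$.
Locally over $S$ it is a disjoint union of closed analytic subspaces.

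The pairs $(X,X')$ of $k$-fold products, given by their sections, are
parametrized by a smooth variety. An isometry is a Hodge class in
$\Hom(H(X),H(X'))$ whose square is the rank. So the triples $(X,X',\psi)$ with
$\psi$ compatible form a variety $\RR_k$, finite over the space of pairs. A
holomorphic map to $\RR_k$ lifting an algebraic map to the space of pairs is
algebraic, since its graph is open and closed in the fibre product. Hence the
restriction maps $\RR_{k+1}\to\RR_k$ are algebraic. For the same reason the
geometric isometries form a constructible set, because the scheme of
isomorphisms of canonically polarized varieties is of finite type.

Let $T$ be a smooth connected curve with morphisms to the spaces of sections
on $Y$ and $Y'$, giving families of covers $Y_t\to Y$ and $Y'_t\to Y'$. We fix
an identification of the Galois groups of the two families. This may relabel
the $g_j$ and $L_\chi$ of the second one by an automorphism of $G$. We write
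$D_\chi(t)$, $z_\chi(t)$, and so on, for the data of $Y_t$. For $u\in T^l$ set
$$X[u]=X\times_YY_{u_1}\times_Y\dots\times_YY_{u_l}.$$
We call $u$ \emph{admissible} if $X[u]$ and $X'[u]$ are products, and let
$U_l\subset T^l$ be the open set of admissible points.

\begin{defn}
Let $\psi:H(X)\to H(X')$ be compatible. An \emph{extension} of $\psi$ at
$u\in U_l$ is a compatible, $G^l$-equivariant isometry
$H(X[u])\to H(X'[u])$ restricting to $\psi$. We say that $\psi$ \emph{extends
along $T$} if, for every $l$, the set $U_l$ is nonempty and $\psi$ has an
extension at each of its points.
\end{defn}

In this case the extensions form a variety finite over $U_l$. A flat isometry
which preserves the Hodge decomposition on an open set does so everywhere.
Hence each component dominating $U_l$ is a finite \'etale cover of it. We call
such a component a \emph{flat extension}, and view it as a flat family of
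isometries with finitely many branches.

\begin{lem}\label{again}
If $\psi$ extends along $T$, then for every $l$ it has a flat extension over
$U_l$ whose values at very general points extend along $T$.
\end{lem}

\begin{proof}
Under restriction, the flat extensions form an inverse system of finite
nonempty sets. Let $(E_l)$ be an element of the limit. For $l'>l$ the map
$E_{l'}\to E_l\times T^{l'-l}$ is \'etale. So a general point of $E_l$ has
extensions on a dense set of admissible points of $T^{l'-l}$, and then, by
finiteness, at all of them.
\end{proof}

\begin{prop}\label{compact}
Fix $k\ge r_1$. Assume that for every $r\ge k$ some point of $\RR_r$ has
non-geometric restriction to $\RR_k$. Then there is a non-geometric point of
$\RR_k$ that extends along a curve.
\end{prop}

\begin{proof}
The preimages in $\RR_r$ of the non-geometric locus form an inverse system of
nonempty constructible sets, defined over a countable algebraically closed
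subfield of $\C$. By compactness of the constructible topology there is a
compatible system of scheme-theoretic points. The union of their residue
fields is countable, so it embeds in $\C$ over that subfield. We obtain a
non-geometric $(X,X',\psi)\in\RR_k$ and an infinite sequence of pairs of
covers $(Y_i,Y'_i)$ of $Y$ and $Y'$, such that $\psi$ extends, coherently, to
the products with any finite number of them. Passing to a subsequence, we may
assume that the induced identification $G_i\cong G'_i$ does not depend on $i$.

In the product of the two spaces of sections, let $S$ be a minimal closed set
containing infinitely many terms of the sequence. It is irreducible, and the
$l$-tuples of distinct terms are dense in $S^l$. The admissible points of
$S^l$ at which $\psi$ has an extension form a closed subset of the admissible
locus, hence all of it. Let $T$ be the normalization of an irreducible curve
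in $S$ through $n+1$ of the terms. Then $U_{n+1}\ne\emptyset$. A tuple is
admissible if its subtuples of length $n+1$ are, so $U_l\ne\emptyset$ for all
$l$.
\end{proof}

\section{Colliding branch divisors}

In this section we describe how a flat extension behaves when some of the
covers $Y_t$ come together. Both lemmas rest on the fact that a sequence of
integers with bounded sum of squares has few nonzero terms. The parameters are
grouped in blocks of $n$, so we set $\hG=G^n$ and, for $\phi\in G^*$,
$\hphi=(\phi,\dots,\phi)\in\hG^*$.

Let $\psi:H(X)\to H(X')$ extend along $T$, and fix $t\in U_n$. Let
$X^\circ\subset X$ be the affine open set over which $X[t]\to X$ is \'etale.
By lemma \ref{top}~i) in dimension $n-1$, the classes of $H(X)$ vanish on each
component of $X\setminus X^\circ$. By strictness of weights they come from
$H^n_c(X^\circ,\Q)$. So the non-invariant part of $H^n_c(X^\circ,\Q)$ maps
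onto $H(X)_\Q$, with kernel of weights $<n$. For $x\in H(X)_\C$ let
$x^\circ\in H^n_c(X^\circ,\C)$ be its lift in the summand
$\bigoplus_{p+q=n}I^{p,q}$ of Deligne's bigrading.

An \emph{arc} is a holomorphic map
$\varepsilon\mapsto u(\varepsilon)=(u_1,\dots,u_k)\in(T^n)^k$, defined on a
disc, such that $u_i(0)=t$ for all $i$ and $u(\varepsilon)\in U_{nk}$ for
$\varepsilon\ne0$. Let $\Psi$ be a branch along the arc of a flat extension of
$\psi$. After a base change, $\Psi$ is single valued and the monodromy is
unipotent, with logarithm $N$. Then $\Psi$ is an isomorphism
$H_{\lim}\to H'_{\lim}$ of the limit mixed Hodge structures of $H(X[u])$ and
$H(X'[u])$.

The central fibre is the $k$-th fibre power of $X[t]$ over $X$. Its part over
$X^\circ$ is the disjoint union of the translates of the diagonal, indexed by
$\hG^k/\hG$, and the family is smooth there. Pull a non-invariant class of
$H^n_c(X^\circ)$ back to the diagonal, extend it by zero and specialize. This
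defines a map ${\rm sp}$ to $\ker N\subset H_{\lim}$, which is integral and is
a morphism of mixed Hodge structures (\cite{ps}, ch.~11). For
$\chi=(\chi_i)\in(\hG^k)^*$ with $\prod\chi_i=1$, and $x\in H(X)_\C$, set
$$\iota_\chi(x)=\sum_{g\in\hG^k/\hG}\chi(g)\inv g^*{\rm sp}(x^\circ).$$
This is a flat section of the $\chi$-eigenspace, and
$\pair{\iota_\chi x}{\iota_\chi y}=|\hG|^k\pair xy$. The restriction of
$z_{\chi\inv}$ to the diagonal descends to a section $z^0$ on $X$. If
$\eta(\varepsilon)\in H^0(X,K_X\otimes L_{\chi\inv})$ is continuous at $0$,
then
\begin{equation}\label{limit}
\lim_{\varepsilon\to0}\pair{\iota_\chi x}{\eta(\varepsilon)/z_{\chi\inv}}
=|\hG|^k\pair{x^\circ}{\eta(0)/z^0}.
\end{equation}

\begin{lem}\label{twins}
There is $C$, depending only on $X$, $X'$ and $t$, with the following
property. For every $k$, every arc and every $\Psi$, the set $\{1,\dots,k\}$
can be divided into at most $C$ classes so that
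$$\Psi\circ\iota_\chi=\iota'_\chi\circ\psi$$
whenever the product of the $\chi_i$ over each class is trivial.
\end{lem}

Two indices in the same class will be called \emph{twins}.

\begin{proof}
By \cite{schmid}, the cup product polarizes the image of $\ker N$ in
${\rm Gr}^W_nH'_{\lim}$. There the translates of the image of ${\rm sp}'$ are
mutually orthogonal Hodge substructures. Each is a copy of $H(X')$ with the
form multiplied by $|\hG|$. The same holds for $X$.

Choose finitely many non-invariant integral classes $a\in H^n_c(X^\circ)$,
$b\in H^n_c(X'^\circ)$ whose images $[a]$, $[b]$ are bases of $H(X)_\Q$ and
$H(X')_\Q$. The numbers
$$c_{a,b}(g)=\pair{\Psi\,{\rm sp}(a)}{g^*{\rm sp}'(b)},\qquad g\in\hG^k/\hG,$$
are integers. Bessel's inequality for the Hodge norm gives
$$\sum_gc_{a,b}(g)^2\le|\hG|^2\,\|[a]\|^2\,\|[b]\|^2 .$$
So the set $S$ of those $g$ for which some $c_{a,b}(g)\ne0$ has a size bounded
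independently of $k$. Put $i$ and $i'$ in the same class if the $i$-th and
$i'$-th coordinates of every $g\in S$ are equal. The characters $\chi$ of the
statement are then trivial on $S$.

Let $q$ denote the projections of $X[u]$ to $X$ and of $X'[u]$ to $X'$. We
have $\sum_gg^*{\rm sp}'(b)=q^*[b]$, $q_*{\rm sp}(a)=|\hG|[a]$ and
$\Psi q^*=q^*\psi$. Hence $\sum_gc_{a,b}(g)=|\hG|\pair{\psi[a]}{[b]}$. The cup
product on $W_n$ factors through ${\rm Gr}^W_n$, so for $\chi$ trivial on $S$
we get
$$\pair{\Psi\iota_\chi x}{\iota'_\chi y}=|\hG|^k\pair{\psi x}{y}
=\pair{\iota'_\chi\psi x}{\iota'_\chi y}.$$
Thus, in ${\rm Gr}^W_n$, the vector $\iota'_\chi\psi x$ is the orthogonal
projection of $\Psi\iota_\chi x$ to the image of $\iota'_\chi$. The two
vectors have the same Hodge norm, so they agree in ${\rm Gr}^W_n$. Both lie in
$\bigoplus_{p+q=n}I^{p,q}$, so they are equal.
\end{proof}

The second lemma concerns the collision of two covers. Fix, from now on, a
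character $\phi\in G^*$ of prime order. Let $\zeta$ generate its image, and
set $F=\Q(\zeta)$ and $R=\Z[\zeta]$. Let $Z\to Y$ and $Z'\to Y'$ be products
with the same number of factors, and let $w\in T^n$ be admissible for them. A
\emph{corner} is a point of the finite nonempty set
$D_\phi(w_1)\cap\dots\cap D_\phi(w_n)$, or a point above it in a cover of $Y$.
A corner lies on one component $D_{j_a}(w_a)$ for each $a$, and on no other
branch divisor of $Z[w]$.

We call $w$ \emph{transversal} if, at every corner $y$ of $Y$ and of $Y'$, each
function $t\mapsto s_{j_a}(t)(y)$ has a simple zero at $w_a$. A general $w$ is
transversal. Otherwise, for some $a$, the derivative would vanish along a
holomorphic family of corners $y(w)$. Differentiating the equations
$s_{j_b}(w_b)(y(w))=0$, we would find that $y(w)$ does not depend on $w_a$.
This point would lie on all the $D_{j_a}(t)$, against $U_{n+1}\ne\emptyset$.

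Let $w$ be transversal, and let $\Delta_a\subset T$ be a small coordinate disc
centred at $w_a$. By the implicit function theorem, each corner has a
neighbourhood $\Delta=\prod\Delta_a$, with coordinates $x_1,\dots,x_n$, in
which the branch locus of $Y_t$, $t\in\Delta_a$, is $\{x_a=t\}$. Take
$v,u_1,\dots,u_l\in\Delta$ such that $(w,v,u)$ is admissible and no $u_{i,a}$
lies on the segment $[w_a,v_a]$.

Let $\Sigma$ be the set of corners of $Z[u]$; the group $\hG^l$ acts freely on
it. At $y\in\Sigma$, consider the torus in $Z[u]$ which is the product of thin
loops around the segments. The group $\hG^2$ permutes transitively the
components of its preimage in $Z[w,v,u]$, and the character
$\theta=(\hphi,\hphi\inv)$ is trivial on their stabilizers. Weighting the
components by $\theta$ gives a class $\gamma_y\in H(Z[w,v,u])\otimes R$ in the
$\theta$-eigenspace. It is defined up to a power of $\zeta$, and we choose the
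$\gamma_y$ so that $\hG^l$ permutes them. Let $\bar\gamma_y$ be the component
of $\gamma_y$ on which $\hG^l$ acts by $(\hphi,1,\dots,1)$.

\begin{lem}\label{tori}
Let $l\ge4n+2$, and let $\Psi:H(Z[w,v,u])\to H(Z'[w,v,u])$ be a
$\hG^{l+2}$-equivariant isometry. Assume that its flat continuation, as $v$
varies among the admissible points of $T^n$, has finitely many branches. Then
for every $y\in\Sigma$ there are $y'\in\Sigma'$ and $c\in F$ such that
$\Psi\bar\gamma_y=c\,\bar\gamma'_{y'}$.
\end{lem}

\begin{proof}
\emph{Step 1: monodromy.} Slide the $v_a$ towards the $w_a$ through admissible
points. The $\gamma_y$ are flat, so we may assume
$|v_1-w_1|\ll\dots\ll|v_n-w_n|\ll1$. Let $T_a$ be the monodromy of $v_a$
around $w_a$. We claim that on the $\theta$-eigenspace
\begin{equation}\label{PL}
\prod_a(T_a^\mu-1)\,x=\pm\mu^n|\hG|^{-2}\sum_{y\in\Sigma}\pair x{\gamma_y}
\gamma_y\qquad(\mu\ge1),
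\end{equation}
where the sign depends only on $n$.

Let $\mathcal L$ be the $\theta$-eigensheaf on $Z[u]\times\Delta$, the second
factor being the space of $v$'s. The eigenspace is the cohomology of the
iterated nearby cycles of $\mathcal L$ for the functions $v_a-w_a$. Since
$T_a-1={\rm var}\circ{\rm can}$, the left side of (\ref{PL}) factors through
the cohomology of the iterated vanishing cycles. Off $D_\phi(w_a)$ the sheaf
$\mathcal L$ is locally independent of $v_a$, so these are supported on
$\Sigma$. Near a corner, $\mathcal L$ is the external product of $n$ sheaves
of rank one on discs, with inverse nontrivial monodromies at $w_a$ and $v_a$.
For each of them the monodromy is the Dehn twist along the loop around
$[w_a,v_a]$, on which the sheaf is trivial. The formula for a Dehn twist and
the K\"unneth formula now give (\ref{PL}).

\emph{Step 2: a matrix of norm at most $1$.} Let $\gamma$ be the linear map on
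$F^\Sigma$ that sends the basis vector $y$ to $\gamma_y$, and set
$\gamma^*x=(\pair x{\gamma_y})_y$. For suitable $\mu$, $\Psi$ commutes with
the $T_a^\mu$, so $\Psi\gamma\gamma^*=\gamma'\gamma'^*\Psi$. Therefore
$\|\gamma^*x\|=\|\gamma'^*\Psi x\|$ for the standard norms. Define
$M:F^\Sigma\to F^{\Sigma'}$ by $M\gamma^*x=\gamma'^*\Psi x$ on the image of
$\gamma^*$, and by $M=0$ on its orthogonal complement $\ker\gamma$. Then
$\Psi\gamma=\gamma'M$, and $M^*M$ is a projector. The last property also holds
for the Galois conjugates of $M$, because $F$ is abelian over $\Q$.

For $c\in F$, let $|c|^2$ be the mean of the squared absolute values of its
conjugates; thus $|c|\ge1$ for $c\in R\setminus\{0\}$. We have shown that
$$\Psi\gamma_y=\sum_{y'\in\Sigma'}b(y')\gamma'_{y'},\qquad b(y')\in F,\qquad
\sum_{y'}|b(y')|^2\le1 .$$

\emph{Step 3: integrality.} Weight by $\theta$ the lifts of the box
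$\prod[w_a,v_a]$ at $y$. As $\theta$ is nontrivial on the inertia groups of
the faces, we get a cycle $\beta_y$ with coefficients in $R$. Shrinking the
loops onto the segments shows that $\gamma_y=(1-\zeta)^n\epsilon_y\beta_y$,
where $\epsilon_y$ is a unit of $R$, constant on the orbits of $\hG^l$. Hence
$\sum b(y')\epsilon_{y'}\beta'_{y'}$ is an $R$-integral class.

Fix $y'\in\Sigma'$. Let $I_a\subset\hG^l$ be generated by the inertia groups
of the divisors $\{x_a=u_{i,a}\}$, $i=1,\dots,l$, near $y'$, so that
$|I_a|\ge2^l$. For $h=(h_a)\in\prod I_a$ set
$$\partial_hb(y')=\sum_{A\subset\{1,\dots,n\}}(-1)^{|A|}\,b(h_Ay'),\qquad
h_A=\prod_{a\in A}h_a.$$
In $\Delta_a$, take the commutator of a small loop around $w_a$ with a product
of loops around the $u_{i,a}$ which avoids $[w_a,v_a]$ and has monodromy
$h_a$. It lifts to a closed curve in the cover of $\Delta_a$. This curve
crosses the preimage of the segment twice, in opposite directions, on sheets
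that differ by $h_a$. The product of the $n$ curves is an integral cycle in
$Z'[w,v,u]$. Its intersection with the class above is a unit times
$\partial_hb(y')$. So $\partial_hb(y')\in R$.

\emph{Step 4.} For random $h$ and $A\ne\emptyset$, the point $h_Ay'$ is
uniformly distributed on at least $2^l$ corners. So the mean of $|b(h_Ay')|$
is at most $2^{-l/2}$, and for some $h$ we have
$|\partial_hb(y')-b(y')|<2^{n-l/2}\le2^{-n-1}$. Hence $b=b_0+b_1$, where $b_0$
takes values in $R$ and $|b_1|<2^{-n-1}$ everywhere. Since $\sum|b|^2\le1$,
the function $b_0$ is supported on at most one corner.

Each $\partial_hb_1(y')$ lies in $R$ and has norm $<1$, so it vanishes. The
character $(\hphi,1,\dots,1)$ is nontrivial on every $I_a$. Therefore $b_1$
contributes nothing to the corresponding component of $\Psi\gamma_y$, which is
$\Psi\bar\gamma_y$.
\end{proof}

\section{Isometries that extend along a curve}

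In this section we apply the two lemmas to prove the following.

\begin{thm}\label{rigid}
A compatible isometry that extends along a curve is geometric.
\end{thm}

We first recover the points of a product from one eigenspace of $n$-forms. For
$w\in T^n$ let $V$ be the $\hphi$-eigenspace of $H^{n,0}(Z[w])$. By
(\ref{forms}) we have $V=H^0(Z,K_Z\otimes L_{\phi\inv}^n)$, and by lemma
\ref{veryample} this linear system embeds $Z$ in $\PP(V^*)$.

\begin{prop}\label{points}
Let $Z$, $Z'$ have at least $r_1$ factors, and let $w$ be admissible and
transversal. Let $\psi:H(Z[w])\to H(Z'[w])$ be a compatible, $\hG$-equivariant
isometry that extends along $T$. Then the projective isomorphism
$\PP(V^*)\cong\PP(V'^*)$ given by $\psi$ maps $Z$ onto $Z'$.
\end{prop}

\begin{proof}
Put $X=Z[w]$. Fix a corner $y$ of $Z$ and a small ball in $\Delta$ of points
$t$ admissible for $X$, $X'$. For $\omega\in V$, let $\Pi_y(t)(\omega)$ be the
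integral of $\omega$ over a lift to $X$ of the box $\prod[w_a,t_a]$ at $y$. It
is holomorphic in $t$. We claim that for each $t$ there are a corner $y'$ of
$Z'$ and $c\in F$ such that
\begin{equation}\label{box}
\Pi_y(t)(\omega)=c\,\Pi'_{y'}(t)(\psi\omega)\qquad\text{for all }\omega\in V.
\end{equation}
Grant this. There are countably many pairs $(y',c)$, so by Baire's theorem one
of them works for all $t$. Apply $\partial^n/\partial t_1\cdots\partial t_n$.
We find that $\psi$ carries evaluation at the point $x=t$ near $y$ to a
multiple of evaluation at the point $x=t$ near $y'$. So an open subset of $Z$
is mapped into $Z'$, and the proposition follows.

To prove (\ref{box}), apply lemma \ref{twins} at $t$ with
$k>\max(C,4n+2)$. Call the $k$ moving points $v,u_1,\dots,u_l$, where $v$ and
$u_1$ are twins. Let $\chi$ be $\hphi$ at $u_1$, $\hphi\inv$ at $v$, and
trivial elsewhere. For $\omega\in V$ consider the holomorphic form
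$$\omega_\varepsilon=\omega\,\frac{z_{\hphi}(u_1)}{z_{\hphi}(v)}
=\frac{\omega\,s_{\hphi}(u_1)}{z_{\chi\inv}} .$$
Its $L^2$ norm is bounded as $\varepsilon\to0$, because on $X$ its
singularities have order $<1$ along a divisor that keeps normal crossings.

Write $\Psi\omega_\varepsilon=\eta(\varepsilon)/z'_{\chi\inv}$. This form has
the same norm. So $\eta(\varepsilon)$ is bounded, and is therefore holomorphic
at $0$. By Fatou's lemma $\omega'=\eta(0)/s'_{\hphi}(t)$ is square integrable
on $X'$, hence holomorphic, and it lies in $V'$ by equivariance. Lemma
\ref{twins} gives
$\pair{\iota'_\chi\psi x}{\Psi\omega_\varepsilon}
=\pair{\iota_\chi x}{\omega_\varepsilon}$. By (\ref{limit}) we obtain
$\pair{\psi x}{\omega'}=\pair x\omega$ for all $x$, that is,
$\omega'=\psi\omega$. Thus
\begin{equation}\label{error}
\Psi\omega_\varepsilon-(\psi\omega)_\varepsilon
=\varepsilon\,\eta_1(\varepsilon)/z'_{\chi\inv},
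\qquad\eta_1\text{ holomorphic at }0.
\end{equation}

Let $\varepsilon\to0$ along a general ray, so that no $u_{i,a}$ lies on
$[w_a,v_a]$. Lift $y$ to a corner of $Z[u]$. By lemma \ref{tori},
$\Psi\bar\gamma_y$ is a multiple of some $\bar\gamma'_{y'}$ by an element of
$F$, and by flatness this relation holds along the ray. The period
$\pair{\omega_\varepsilon}{\bar\gamma_y}$ is a fixed element of $F^*$ times
the integral of $\omega_\varepsilon$ over a lift of $\prod[w_a,v_a]$. This
integral tends to $\Pi_y(t)(\omega)$ times a power of $\zeta$. The same holds
for $(\psi\omega)_\varepsilon$ at $y'$.

Near $y'$ the coefficient of the form (\ref{error}) is at most a constant
times
$$|\varepsilon|\prod_a|x_a-w_a|^{\alpha_a-1}|x_a-v_a|^{-\alpha_a}
|x_a-u_{1,a}|^{\alpha_a-1},\qquad0<\alpha_a<1.$$
As $|u_{1,a}-v_a|$ is at least a power of $|\varepsilon|$, its integral over
the box is $O(|\varepsilon|\,|\log|\varepsilon||^n)$. Passing to the limit in
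$\pair{\omega_\varepsilon}{\bar\gamma_y}
=\pair{\Psi\omega_\varepsilon}{\Psi\bar\gamma_y}$ gives (\ref{box}).
\end{proof}

\begin{proof}[Proof of theorem \ref{rigid}]
Let $\psi:H(X)\to H(X')$ extend along $T$, and fix $t\in U_n$. Since $X^\circ$
is affine, Grothendieck's algebraic de Rham theorem gives $\nu\ge1$ such that
$H^n(X^\circ,\C)$ is spanned by $n$-forms with poles of order at most $\nu$
along $X\setminus X^\circ$.

Take $k\ge C+2\nu m$, with $C$ as in lemma \ref{twins}. Choose a flat
extension $\Psi$ over $U_{nk}$ as in lemma \ref{again}, and an arc whose
coordinates stay in small discs about the $t_a$. There are $\nu m$ disjoint
pairs of twins. For each $\kappa\in G^*$, assign the characters
$(\hat\kappa,\hat\kappa\inv)$ to $\nu$ of these pairs, and assign $1$ to the
remaining indices. This defines a character $\chi$ with
$\Psi\iota_\chi=\iota'_\chi\psi$. The section $z^0$ of (\ref{limit}) vanishes
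to order at least $\nu$ along $X\setminus X^\circ$. Hence
\begin{equation}\label{span}
\text{the forms }\eta/z^0,\ \eta\in H^0(X,K_X\otimes L_{\chi\inv}),
\text{ span }H^n(X^\circ,\C).
\end{equation}

Choose $i_0$ with $\chi_{i_0}=\hphi$. Let $u$ be a very general point of a
small ball in $U_{nk}$ centred on the arc. Apply prop.~\ref{points} to
$\Psi_u$, with $w=u_{i_0}$ and $Z=X[u_i:i\ne i_0]$. We get an isomorphism
$\sigma_u:Z\to Z'$ which induces $\Psi_u$ on $V$ up to a scalar. It
intertwines the Galois groups as $\Psi_u$ does, so it descends to $X\to X'$
and to $Y\to Y'$. There are finitely many isomorphisms $X\to X'$, so one of
them occurs for a non-meagre set of points $u$. We use it to identify $X'$
with $X$ and $Y'$ with $Y$.

The $G$-covers $Y_{t'}$ and $Y'_{t'}$ are now isomorphic for infinitely many
$t'\in T$. So the two families have the same building data, and their defining
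sections are proportional at every point of $T$. Rescaling the $z_\kappa$, we
identify the families over the discs about the $t_a$. Then $\Psi$ is an
automorphism and $\iota'_\chi=\iota_\chi$.

For a non-meagre set of $u$, the map $\sigma_u$ covers the identity of $X$, so
it lies in $\hG^{k-1}$. Hence $\Psi_u$ acts by a scalar $\lambda$ on the
$\chi$-eigenspace of $H^{n,0}(X[u])$, with $|\lambda|=1$. The flat operator
$\Psi$ has finitely many eigenvalues. By analytic continuation, one $\lambda$
works on the whole ball and along the arc.

Let $x\in H(X)_\C$ and $x_1=(\psi-\lambda)x$. The class
$\iota_\chi x_1=(\Psi-\lambda)\iota_\chi x$ is orthogonal to the
$\lambda$-eigenspace of $\Psi$, hence to all the forms $\eta/z_{\chi\inv}$. By
(\ref{limit}) and (\ref{span}), $x_1^\circ$ is orthogonal to
$H^n(X^\circ,\C)$, so $x_1=0$. Thus $\psi=\lambda$, and $\lambda=\pm1$ because
$\psi$ is integral.
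\end{proof}

\section{Equivariant Torelli}

In this section we prove the Torelli theorem for Hodge structures endowed with
the group action.

\begin{thm}\label{equiv}
Under assumption \ref{assu}, there is $r_0$ with the following property. Let
$X$, $X'$ be $r$-fold products, $r\ge r_0$, and let $\psi:P(X)\to P(X')$ be a
compatible isometry. Then:

i) there is an isomorphism $X\to X'$ that intertwines the Galois groups as
$\psi$ does;

ii) if $G$ is a $p$-group, $\psi$ is geometric.
\end{thm}

The previous sections control only boundedly many factors at a time. For ii)
we need to know that the other eigenspaces are congruent to those already
controlled.

\begin{lem}\label{congr}
Let $G$ be a $p$-group. There is $r_2$ with the following property. If
$r\ge r_2$ and $\tau$ is an isometry of $P(X)$ that commutes with $\Gamma$ and
is trivial on $H(X_I)$ for $|I|\le r_2$, then $\tau=1$.
\end{lem}

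\begin{proof}
The isometry $\tau$ has finite order. We first show that it is trivial on
$H(X)$. By induction on $r$, we may assume that $r$ is large and that $\tau$
is trivial on $H(X_I)$ for all proper subsets $I$. Let $\OO$ be the ring of
integers of the $m$-th cyclotomic field and $\mathfrak p$ its prime over $p$.
For $\chi\in\Gamma^*\setminus\{1\}$, let $\OO_\chi$ be $\OO$ with $\Gamma$
acting by $\chi$. It suffices to prove that
\begin{equation}\label{div}
y(x)\in p^2\OO\qquad\text{for }x\in(\tau-1)H(X),\quad
y\in\Hom_\Gamma(H(X),\OO_\chi),
\end{equation}
for then Minkowski's lemma applies to the lattices
$\Hom_\Gamma(H(X),\OO_\chi)$.

Triangulate $Y$ compatibly with the branch divisors, and lift the
triangulation to the $X_I$. Let $C_\bullet$ be the chain complex of $X$, with
cycles $Z_\bullet$ and boundaries $B_\bullet$. The simplices of $X$ over a
given simplex of $Y$ form a set $\prod G_i/S_i$, where at most $n$ of the
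$S_i$ are nontrivial. Let $J\subset\Z[\Gamma]$ be the product of the
augmentation ideals of the $G_i$.

\emph{(a) A bounded multiple of $x$ is represented by a cycle in $JC_n$.}
Tensoring together the surjections $\Z[G_i/S_i]\to\Z$ gives an exact sequence
of complexes
$$0\to JC_\bullet\to C_\bullet\to\bigoplus_{|I|=r-1}C_\bullet(X_I)\to
\bigoplus_{|I|=r-2}C_\bullet(X_I)\to\cdots$$
and a spectral sequence
$E_1^{a,b}=\bigoplus_{|I|=r-a}H_b(X_I,\Z)\Rightarrow H_{b-a}(JC_\bullet)$. By
the inductive hypothesis $d_1x$ is torsion. By lemma \ref{top}~iii), a bounded
multiple of $x$ lies in $E_2^{0,n}$. The remaining differentials land in
positions $(a,n+a-1)$ with $2\le a\le n+1$. In degrees $b>n$ the group $G_1$
acts trivially on homology. So push-forward and transfer along the first
factor compose to multiplication by $m$ in both orders. The transfer is then a
homotopy from $m$ to $0$, and $m$ kills $E_2^{a,b}$ in these positions. This
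proves (a).

\emph{(b) A bounded multiple of $y$ is induced by a $\Gamma$-linear map
$C_n\to\OO_\chi$.} Write $\Ext^j(M)$ for $\Ext^j_{\Z[\Gamma]}(M,\OO_\chi)$,
with $j\ge1$. By Shapiro's lemma $m^n$ kills $\Ext^j(C_b)$. If $\Gamma$ acts
trivially on $M$, then $\Ext^j(M)$ is killed by all the $\chi(g)-1$, hence by
$p$. This applies to $H_b(X,\Z)$ for $b<n$. The sequences
$$0\to Z_b\to C_b\to B_{b-1}\to0,\qquad0\to B_b\to Z_b\to H_b(X,\Z)\to0$$
then show, by induction on $b<n$, that the $\Ext^j(B_b)$ have bounded
exponent. Let $Z^\flat\subset Z_n$ be the preimage of $H(X)$. The module
$C_n/Z^\flat$ is an extension of $B_{n-1}$ by a trivial module. So
$\Ext^1(C_n/Z^\flat)$ has bounded exponent, and this proves (b).

By (a) and (b), a bounded multiple of $y(x)$ lies in
$\chi(J)\OO\subset\mathfrak p^r$. For $r$ large this gives (\ref{div}).

Now let $x\in P(X)$. The class $(\tau-1)x$ is orthogonal to $H(X)$, hence
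invariant. By lemma \ref{top}~ii) it is pulled back from $H^n(Y_1)$, and
$f_*(\tau-1)x=m^{r-1}f_*x_1$ for some $x_1\in H^n(X)$. As $H(X)$ is primitive,
so is $x_1$. Thus $\tau$ is trivial modulo $m^{r-1}$ on
$f_*P(X)=P(X)/H(X)$, and Minkowski's lemma gives $\tau=1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{equiv}]
Let $k=\max(2r_1,r_2)$, omitting $r_2$ if $G$ is not a $p$-group. By
prop.~\ref{compact} and thm.~\ref{rigid}, for $r$ large every point of $\RR_r$
has geometric restriction to $\RR_k$. Permuting the factors, we get
$\psi_I=\pm(\sigma_I)_*$ whenever $r_1\le|I|\le k$.

Any two sets of $r_1$ indices lie in a set of $k$ indices. By uniqueness the
signs are all equal, and the $\sigma_I$ induce the same isomorphism $Y\to Y'$
and the same isomorphisms $Y_i\to Y'_i$. The product of the latter is an
isomorphism $\sigma:X\to X'$ as in i). For ii), apply lemma \ref{congr} to
$\tau=\pm\sigma_*\inv\psi$.
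\end{proof}

\section{A global Torelli theorem}

In this section we show that the Hodge structure determines the group action.

\begin{thm}\label{main}
Let assumption \ref{assu} hold, and let $G$ be a $p$-group. There is $r_0$
such that, if $X$ and $X'$ are $r$-fold products with $r\ge r_0$ and there
exists an isometry $P(X')\to P(X)$, then $X$ and $X'$ are isomorphic.
\end{thm}

We first draw two consequences.

\begin{cor}\label{ci}
Let $n\ge2$, let $m$ be a prime power and let $r\gg0$. Then global Torelli
holds for the smooth complete intersections
$$z_i^m=f_i(x_0,\dots,x_n),\qquad\deg f_i=m,\quad i=1,\dots,r,$$
in $\PP^{n+r}$. In particular it holds for the smooth complete intersections
of $r$ diagonal hypersurfaces of degree $m$.
\end{cor}

\begin{proof}
These are the $r$-fold products of simple cyclic covers of $\PP^n$ with
$M_1=\OO(m)$.
\end{proof}

For the second consequence, choose $h\ge3$ with $2^{h-1}>n$, and set
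$d=2^h-1$. Let $G^*\subset(\Z/2)^d$ be the Hamming code, and let $g_j\in G$ be
the $j$-th coordinate function. A nonzero $\chi\in G^*$ has weight
${\rm wt}(\chi)\ge3$, and a nontrivial relation among the $g_j$ has $2^{h-1}$
terms. Thus $Y=\PP^n$, $M_j=\OO(2n)$ and $L_\chi=\OO(n\,{\rm wt}(\chi))$
satisfy assumption \ref{assu}.

\begin{cor}\label{component}
For $r\gg0$, the $r$-fold products with these data form a connected component
of the moduli space of smooth canonically polarized $n$-folds, of dimension
$rd\dim|\OO(2n)|-n(n+2)$. On it the period map for $n$-forms is injective, and
infinitesimal Torelli holds at every point.
\end{cor}

\begin{proof}
We check completeness as in \cite{fp}. By prop.~1.2 of \cite{period}, the
$\chi$-eigenspace of $H^1(X,T_X)$ is
$H^1(T_{\PP^n}(-\log E)\otimes L_\chi\inv)$, where $E$ is a sum of branch
components. For $\chi\ne1$ we have $\deg L_\chi\ge3n$. So
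$H^1(T_{\PP^n}\otimes L_\chi\inv)=0$, and $H^0(\OO_D(D)\otimes L_\chi\inv)=0$
for every branch component $D$. Hence $\Gamma$ acts trivially on
$H^1(X,T_X)$, and its action extends to all small deformations of $X$. It also
extends to canonically polarized smooth limits, because automorphism schemes
of such varieties are proper.

In a connected smooth proper family with a fibrewise action, the fixed loci
and their normal representations are locally constant. So the quotients are
smooth, and the branch divisors have normal crossings and constant degrees and
inertia data. The quotients are projective deformations of $\PP^n$, hence are
$\PP^n$ by the Kobayashi--Ochiai theorem. Therefore the irreducible locus of
products is open and closed. Its dimension is that of the space of branch
divisors modulo projectivities.

Injectivity is thm.~\ref{main}. By thm.~4.2 of \cite{period}, infinitesimal
Torelli holds for a smooth abelian cover of $\PP^n$ when the $L_\chi$,
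$\chi\ne1$, and the branch components have degree $>n+1$, as they do here.
\end{proof}

For the rest of the section $G$ is a $p$-group and $r$ is large. Let $A$ be
the finite group of isometries of $P(X)$. By lemma \ref{veryample} it contains
$\{\pm1\}\times\Aut(X)$. For $a\in A$ set $t(a)=\tr(a)/\rk P(X)$. A
\emph{reflection} of $\Gamma$ is a nontrivial element of the inertia group of
a branch divisor. We have
$$e(X)=|\Gamma|\int_Yc(T_Y)\prod_j\Big(\frac{1+M_j/m_j}{1+M_j}\Big)^r,$$
and there is a similar formula for the preimage of an intersection of branch
divisors. By ampleness, if the intersection has dimension $b$, then
$(-1)^be/(|\Gamma|r^b)$ lies between two positive constants. The cohomology
outside $P(X)$ has bounded dimension. So $\rk P(X)$ has the order of
$|\Gamma|r^n$, and the Lefschetz formula reads
\begin{equation}\label{lef}
\tr(\sigma)=(-1)^ne(\Fix\sigma)+O(1),\qquad\sigma\in\Aut(X).
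\end{equation}
It follows that there are constants $c_1,c_2>0$ such that every reflection $a$
satisfies
\begin{equation}\label{special}
-c_2/r\le t(a)\le-c_1/r,
\end{equation}
while $t=O(r^{-2})$ on the other nontrivial elements of $\Gamma$. We call
$a\in A$ \emph{special} if it satisfies (\ref{special}). The special elements
of $\pm\Gamma$ are exactly the reflections.

The eigenspaces of $\Gamma$ in $P(X)_\C$ have dimension $O(r^n)$, and every
$a\in A$ is unitary for the Hodge metric. Parseval's formula gives
$\sum_{g\in\Gamma}|t(ag)|^2=O(1)$. Hence
\begin{equation}\label{coset}
\text{every coset }a\Gamma\text{ contains }O(r^2)\text{ special elements.}
\end{equation}

The group $\Gamma$ need not be normal in $\Aut(X)$, as diagonal complete
intersections show. So we enlarge it. Let $\Gamma^+$ be the group generated by
the automorphisms of $X$ that commute with all but at most $\sqrt r$ of the
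$G_i$.

\begin{lem}\label{plus}
The index $[\Gamma^+:\Gamma]$ is bounded, and so is the number of special
elements of $\pm\Gamma^+$ that are not reflections of $\Gamma$.
\end{lem}

\begin{proof}
Let $\delta=M_1^n$. Let $\Gamma_1$ be generated by $\Gamma$ and by at most
$1+\log_2\delta$ of the generators of $\Gamma^+$. It commutes with at least
$r/2$ of the $G_i$. For these $i$ it preserves the divisor fixed by
$g_1\in G_i$, which is the zero set of the first section $s_1^{(i)}$ defining
$Y_i$. So $\Gamma_1$ acts by characters on the functions
$s_1^{(i)}/s_1^{(i_0)}$. At most $h^0(M_1)$ characters occur, so $n+1$ of the
sections belong to the same one. They have no common zero, and they define a
finite map $\rho:Y\to\PP^n$ of degree $\delta$ such that $\pi=\rho\circ f$ is
$\Gamma_1$-invariant. Thus $[\Gamma_1:\Gamma]\le\delta$. Adding a new
generator at least doubles the index. Hence $\Gamma^+$ is itself such a group
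$\Gamma_1$.

Next we stratify $\PP^n$. Let $W\subset\PP^n$ be irreducible and locally
closed of dimension $b$, and let it vary in a bounded family. We claim that
$W$ has a partition into connected locally closed strata $S$ such that:
$\pi$ is a topological covering over each $S$; each $S$ is contained in or
disjoint from $\rho(D)$, for every branch component $D$; and
$\sum|e(S)|=O(r^b)$.

We argue by induction on $b$. A point lies on at most $n\delta$ of the
$\rho(D)$, so at most $n\delta$ of them contain $W$. Remove from $W$ a proper
closed subset, in a bounded family, so that $\rho\inv(W)\to W$ is a covering
and these $D$ meet $\rho\inv(W)$ in unions of connected components. Then
remove the other $O(r)$ hypersurfaces $\rho(D)$. What remains is a stratum.
Apply the inductive hypothesis to the removed sets one after the other,
discarding the strata already covered. They contribute $O(r\cdot r^{b-1})$,
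and so does the open stratum, by additivity of $e$. This proves the claim.

Partition the branch locus of $\rho$ in this way. Suppose that
$\sigma\in\Gamma^+$ fixes a point $x$ and that $\rho$ is \'etale at $f(x)$.
Then $f\sigma=f$ near $x$, so $\sigma\in\Gamma$. Hence, for
$\sigma\notin\Gamma$, the set $\Fix\sigma$ lies over the branch locus, and
over each stratum it is a subcovering. A fibre of $\pi$ consists of at most
$\delta$ orbits, so it carries at most $\delta|\Gamma^+|$ pairs $(\sigma,x)$
with $\sigma x=x$. Therefore
$$\sum_{\sigma\in\Gamma^+\setminus\Gamma}|e(\Fix\sigma)|=O(|\Gamma|r^{n-1}).$$
By (\ref{lef}), $\sum_{\sigma\in\Gamma^+\setminus\Gamma}|t(\sigma)|=O(1/r)$,
and the second assertion follows.
\end{proof}

\begin{lem}\label{inside}
An isometry $\psi:P(X')\to P(X)$ with $\psi\Gamma'\psi\inv\subset\pm\Gamma^+$
is geometric.
\end{lem}

\begin{proof}
Regard $\Gamma'$ as a subgroup of $A$. Its reflections are special, and there
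are as many of them as in $\Gamma$. By lemma \ref{plus}, the two groups have
all but boundedly many reflections in common.

Write $G=G^1\times\dots\times G^c$, with each $g_j$ in one of the factors and
$c$ maximal. Each $Y_i$ is the fibre product of its quotients with groups
$G^b$. So $\Gamma$ is a product of $rc$ blocks $G^b_i$, and for each $b$ we
may permute the indices $i$ without changing $X$. The same holds for
$\Gamma'$. A block of $\Gamma$ all of whose reflections are common is the
direct product of its intersections with the blocks of $\Gamma'$. By
maximality of $c$, it lies in one of them. By symmetry, all but boundedly many
blocks are common to $\Gamma$ and $\Gamma'$.

Form the bipartite multigraph with an edge from $b$ to $b'$ for each equality
$G^b_i=G'^{\,b'}_{i'}$. Its degrees are at most $r$, so by K\"onig's
edge-colouring theorem its edges split into $r$ matchings. All but boundedly
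many of these are perfect. After permuting the blocks, we therefore have
$G_i=G'_i$ for $i>k$, where $k$ is a constant.

Let $I=\{1,\dots,k\}$. Then $X$ and $X'$ are $(r-k)$-fold products over $X_I$
and $X'_I$, and $\psi$ is compatible for these structures. The varieties $X_I$
with the pulled back line bundles form a bounded family satisfying assumption
\ref{assu}. We conclude by thm.~\ref{equiv}~ii) for this family.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $S$ be a Sylow $p$-subgroup of $A$ containing $\Gamma$. Composing the
given isometry $\psi:P(X')\to P(X)$ with an element of $A$, we may assume that
$\psi\Gamma'\psi\inv\subset S$. Let $Q$ be the group generated by the special
elements of $S\cap\pm\Gamma^+$. It contains $\Gamma$ with bounded index. Let
$N$ be its normalizer in $S$. For $a\in N$ we have
$a\Gamma a\inv\subset\pm\Gamma^+$, so $N\subset\pm\Aut(X)$ by lemma
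\ref{inside}.

\emph{Claim:} every special element of $N$ lies in $Q$.

If the claim holds, then $Q$ is generated by the special elements of $N$. So
an element of $S$ that normalizes $N$ also normalizes $Q$, and $N$ is its own
normalizer in $S$. As $S$ is a $p$-group, $N=S$. The group
$\psi\Gamma'\psi\inv$ is generated by special elements of $S$, so it lies in
$Q\subset\pm\Gamma^+$. By lemma \ref{inside}, $\psi$ is geometric and
$X'\cong X$.

It remains to prove the claim. Let $a\in N$ be special. Its conjugates under
$\Gamma$ are special elements of $aQ$, so by (\ref{coset}) there are $O(r^2)$
of them. Conjugation by $a$ permutes the special elements of $Q$. By lemma
\ref{plus}, it takes all but boundedly many reflections to reflections.

Suppose that $a$ fails to commute with more than $\sqrt r$ of the $G_i$. Then
we can choose, one after the other, reflections $h_1,\dots,h_l$ such that
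$h'_i=ah_ia\inv$ is a reflection different from $h_i$, and the pairs
$\{h_i,h'_i\}$ involve disjoint sets of factors of $\Gamma$. Each choice
excludes boundedly many reflections, so $l$ can be taken at least a constant
times $\sqrt r$. The $2^l$ products of subsets of the $h_i$ have distinct
commutators with $a$. Hence $a$ has at least $2^l$ conjugates under $\Gamma$,
which is impossible for $r$ large. So $a\in\pm\Gamma^+$, and therefore
$a\in Q$.
\end{proof}

\end{document}
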